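\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\PER}{\operatorname{PER}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheoremstyle{plainsl}{8pt}{8pt}{\slshape}{0pt}{\bfseries}{.}{5pt}{}
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{The Bhargava greedoid by swapping a closest pair}
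\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Take a finite set of points with real weights and with real distances
that obey the ultrametric inequality. The perimeter of a subset is the
total of its weights and pairwise distances. Grinberg and Petrov proved
that the subsets of maximum perimeter for their size are exactly those
that the greedy algorithm can produce, that they form a strong
greedoid, and that those of any one size are the bases of a matroid.

We derive each of these statements in a few lines from one observation:
if $a \in A \setminus B$ and $b \in B \setminus A$ are as close to each
other as possible, then swapping $a$ and $b$ does not decrease the sum
of the perimeters of $A$ and $B$.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns ultra triples, a weighted version of ultrametric
spaces in which Grinberg and Petrov \cite{GriPet21} generalized
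Bhargava's $P$-orderings \cite{Bharga97}. Call a set of points optimal
if no set of the same size has a larger perimeter. The main theorems of
\cite{GriPet21} say that the greedy algorithm finds only optimal sets
(Theorem~\ref{thm.greedy} below) and can find every one of them
(Theorem~\ref{thm.converse}). That paper also shows that the optimal
sets form a strong greedoid (Theorem~\ref{thm.greedoid}) whose layers
are matroids (Theorem~\ref{thm.matroid}). We prove all four theorems in
their original generality, without using any outside result.

Our only tool is Lemma~\ref{lem.swap}: two optimal sets stay optimal
when they trade a closest pair of their unshared points. The two sets
may have any sizes. A trade moves either set one step towards the
other, so every optimal set is nested with an optimal set of any
prescribed size. This gives both main theorems at once.

The original proof of Theorem~\ref{thm.greedy} projects the greedy
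points, one after another, onto the unused part of a competing set. It
then checks that the resulting enumeration avoids earlier greedy points
and adds up two families of inequalities. Theorem~\ref{thm.converse}
comes from the equality case of this computation,
Theorem~\ref{thm.greedoid} from a second sequence of projections, and
Theorem~\ref{thm.matroid} from a general result on strong greedoids due
to Bryant and Sharpe \cite{BrySha99}. Krachun and Mirgalimova
\cite{KraMir24} shorten and generalize the first three of these proofs,
but keep the sequences of projections. Here the main theorems need no
matching between two sets and no analysis of its equality case, and the
matroid theorem needs no greedoid theory. The saving is smallest for
Theorem~\ref{thm.greedoid}, where unrolling our induction gives a
matching much like that of \cite[Lemma 6.4]{GriPet21}. The one-line
estimate \eqref{eq.key} is also that of
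\cite[Lemma 2.13 (c)]{GriPet21}. The difference is that we choose two
points that are projections of \emph{each other}, so that the estimate
applies to both sets simultaneously.

Two other approaches prove more, with heavier tools. Grinberg
\cite{Grinbe24} represents the optimal sets by nonvanishing minors of a
matrix. Grinberg and Liber \cite{GriLib26} do so, with nonnegative
minors, for a wider class of functions on trees.\footnote{A footnote in
\cite{GriLib26} announces a combinatorial proof of their strong
greedoid statement. We have not seen that proof.}
In discrete convex analysis, it is known that the perimeter is
M$^\natural$-concave once the distances have been shifted to be
nonpositive; see Hirai and Murota \cite{HirMur04} and
\cite[Lemma 2]{IwMuZi18}. The four theorems then follow from the
general theory of such functions \cite{MurShi99, Murota03}, as does the
existence of \emph{some} pair satisfying \eqref{eq.swap}. That route
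passes through a tree representation of the distances or a
local-to-global exchange theorem. Naming the pair lets us avoid both.

Two further ideas are borrowed. Proving a greedy algorithm correct by
nesting optimal sets of consecutive sizes is familiar from the work of
Steel \cite{Steel05} and of Pardi and Goldman \cite{ParGol05} on
phylogenetic diversity. Our proof of Theorem~\ref{thm.matroid} is the
standard passage from the weak simultaneous exchange axiom to the usual
basis exchange axiom (cf.\ \cite[Theorem 4.3]{Murota03}).

\section{The setup}

\subsection{Defining ultra triples}

An \defn{ultra triple} $(E,w,d)$ consists of a set $E$ of
\defn{points}, a \defn{weight} $w(a) \in \RR$ for every point $a$, and
a \defn{distance} $d(a,b) = d(b,a) \in \RR$ for every two distinct
points $a,b$, subject to
\begin{equation} \label{eq.ultra}
d(a,b) \leq \max\set{d(a,c),\, d(b,c)}
\qquad \text{for all distinct } a,b,c \in E .
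\end{equation}
Weights and distances may be negative, and $E$ may be infinite. One
ultra triple is fixed throughout.

A \defn{$k$-subset} is a subset with exactly $k$ elements. We write
$S+e$ for $S \cup \set{e}$ and $S-e$ for $S \setminus \set{e}$, and
read such expressions from left to right.

\subsection{Perimeters and greedy $m$-permutations}

The \defn{perimeter} of a finite set $A \subseteq E$ is
\[
\PER(A) = \sum_{a \in A} w(a)
  + \sum_{\substack{\set{a,b} \subseteq A; \\ a \neq b}} d(a,b),
\]
where each unordered pair is counted once.

\begin{definition}
Let $C \subseteq E$.
\begin{enumerate}
\item[\textbf{(a)}] A finite set $A \subseteq C$ is \defn{optimal in
$C$} if $\PER(A) \geq \PER(B)$ for every $\abs{A}$-subset $B$ of $C$.
\item[\textbf{(b)}] A list $(c_1,\ldots,c_m)$ of distinct points of $C$
is a \defn{greedy $m$-permutation} of $C$ if
\begin{equation} \label{eq.greedy}
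\PER\set{c_1,\ldots,c_{i-1},c_i} \geq \PER\set{c_1,\ldots,c_{i-1},x}
\end{equation}
whenever $1 \leq i \leq m$ and
$x \in C \setminus \set{c_1,\ldots,c_{i-1}}$.
\end{enumerate}
\end{definition}

If $C$ is finite, then it has optimal subsets of each of the sizes
$0,1,\ldots,\abs{C}$.

\section{Closest pairs}

\begin{definition}
Let $A$ and $B$ be finite subsets of $E$. A \defn{closest pair} for
$(A,B)$ is a pair $(a,b) \in (A \setminus B) \times (B \setminus A)$
for which $d(a,b)$ is smallest.
\end{definition}

A closest pair exists unless one of the two sets contains the other.

\begin{lemma} \label{lem.swap}
Let $(a,b)$ be any closest pair for $(A,B)$. Set $A' = A-a+b$ and
$B' = B-b+a$. Then
\begin{equation} \label{eq.swap}
\PER(A') + \PER(B') \geq \PER(A) + \PER(B) .
\end{equation}
In particular, if $A$ and $B$ are optimal in a set $C$, then so are
$A'$ and $B'$.
\end{lemma}

\begin{proof}
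Subtract the right side of \eqref{eq.swap} from the left. The weights
cancel, and so do the distances from $a$ and $b$ to the points of
$A \cap B$. What remains is
\[
\sum_{x \in (A \setminus B) - a} \bigl( d(b,x) - d(a,x) \bigr)
\; + \sum_{y \in (B \setminus A) - b} \bigl( d(a,y) - d(b,y) \bigr) .
\]
For $x$ in the first sum, the choice of $(a,b)$ gives
$d(a,b) \leq d(x,b)$. Hence, by \eqref{eq.ultra},
\begin{equation} \label{eq.key}
d(a,x) \leq \max\set{d(a,b),\, d(x,b)} = d(b,x) .
\end{equation}
So the first sum is nonnegative. By symmetry, so is the second. This
proves \eqref{eq.swap}.

If $A$ and $B$ are optimal in $C$, then $\PER(A') \leq \PER(A)$ and
$\PER(B') \leq \PER(B)$, since the swap preserves sizes and stays
inside $C$. By \eqref{eq.swap}, neither inequality is strict.
\end{proof}

\begin{example}
Let $E = \set{1,2,3}$, with zero weights, $d(1,3) = 1$ and
$d(1,2) = d(2,3) = 2$. The sets $A = \set{1,2}$ and $B = \set{3}$ are
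optimal in $E$. Swapping their closest pair $(1,3)$ gives the optimal
sets $\set{2,3}$ and $\set{1}$. Swapping $(2,3)$ instead gives the
non-optimal set $\set{1,3}$, although $3$ is the point of $B$ nearest
to $2$. Thus it matters that the minimum is taken over both points.
\end{example}

\begin{corollary} \label{cor.nest}
Let $C \subseteq E$ be finite, let $A$ be optimal in $C$, and let
$0 \leq k \leq \abs{C}$. Then some optimal $k$-subset $B$ of $C$
satisfies $A \subseteq B$ or $B \subseteq A$.
\end{corollary}

\begin{proof}
Among the optimal $k$-subsets of $C$, choose $B$ with $\abs{A \cap B}$
largest. If $(A,B)$ had a closest pair $(a,b)$, then by
Lemma~\ref{lem.swap} the set $B-b+a$ would be an optimal $k$-subset
sharing more points with $A$. So one of $A$ and $B$ contains the other.
\end{proof}

\section{The main theorems}

The following are Theorems 4.1 and 4.2 of \cite{GriPet21}.

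\begin{theorem} \label{thm.greedy}
Let $(c_1,\ldots,c_m)$ be a greedy $m$-permutation of a set
$C \subseteq E$, finite or not. Then $\set{c_1,\ldots,c_k}$ is optimal
in $C$ for every $k \in \set{0,1,\ldots,m}$.
\end{theorem}

\begin{theorem} \label{thm.converse}
Let $C \subseteq E$ be finite, and let $0 \leq k \leq m \leq \abs{C}$.
Every optimal $k$-subset $A$ of $C$ has the form $\set{v_1,\ldots,v_k}$
for some greedy $m$-permutation $(v_1,\ldots,v_m)$ of $C$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.greedy}]
We may assume that $C$ is finite: to compare $\set{c_1,\ldots,c_k}$
with a given $k$-subset $A$, replace $C$ by
$A \cup \set{c_1,\ldots,c_m}$, in which the list is still greedy.

Now induct on $k$. The empty set is optimal. If
$\set{c_1,\ldots,c_{k-1}}$ is optimal, then Corollary~\ref{cor.nest}
extends it to an optimal $k$-subset $\set{c_1,\ldots,c_{k-1},x}$. By
\eqref{eq.greedy}, the perimeter of $\set{c_1,\ldots,c_k}$ is at least
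as large, so this set is optimal too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.converse}]
Start from $A_k = A$ and apply Corollary~\ref{cor.nest} repeatedly,
downwards and upwards. This gives a chain
$A_0 \subseteq A_1 \subseteq \cdots \subseteq A_m$ of sets optimal in
$C$, with $\abs{A_i} = i$. Let $v_i$ be the point of
$A_i \setminus A_{i-1}$, so that $A_i = \set{v_1,\ldots,v_i}$. As $A_i$
is optimal, $\PER(A_i) \geq \PER(A_{i-1}+x)$ for all
$x \in C \setminus A_{i-1}$. Thus $(v_1,\ldots,v_m)$ is greedy.
\end{proof}

\section{The greedoid}

From here on, $E$ is finite.

\subsection{Defining strong greedoids}

A collection $\calF$ of subsets of $E$ is a \defn{strong greedoid} if
it has these properties:
\begin{enumerate}
\item[\textbf{(i)}] The empty set lies in $\calF$.
\item[\textbf{(ii)}] Every nonempty $B \in \calF$ has a point $b$ with
$B-b \in \calF$.
\item[\textbf{(iii)}] For all $A,B \in \calF$ with
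$\abs{B} = \abs{A}+1$, some $u \in B \setminus A$ satisfies both
$A+u \in \calF$ and $B-u \in \calF$.
\end{enumerate}
Omitting the requirement $B-u \in \calF$ gives the definition of a
\defn{greedoid}.

\subsection{The Bhargava greedoid}

Let $\calF$ now be the collection of all sets that are optimal in $E$.
It is called the \defn{Bhargava greedoid} of $(E,w,d)$. The next result
is \cite[Theorem 6.1]{GriPet21}.

\begin{theorem} \label{thm.greedoid}
The collection $\calF$ is a strong greedoid.
\end{theorem}

\begin{proof}
Property \textbf{(i)} is clear, and \textbf{(ii)} follows from
Corollary~\ref{cor.nest}. We prove \textbf{(iii)} by induction on
$\abs{A \setminus B}$. If $A \subseteq B$, then the only point of
$B \setminus A$ serves as $u$.

Otherwise, $(A,B)$ has a closest pair $(a,b)$, and $B' = B-b+a$ lies in
$\calF$ by Lemma~\ref{lem.swap}. Since
$\abs{A \setminus B'} < \abs{A \setminus B}$, induction gives a point
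$u \in B' \setminus A = (B \setminus A) - b$ such that $A+u$ and
$D = B'-u$ lie in $\calF$.

We now swap back. We have $D \setminus B = \set{a}$ and
$B \setminus D = \set{b,u}$, and $d(a,b) \leq d(a,u)$ by the choice of
$(a,b)$. So $(a,b)$ is also a closest pair for $(D,B)$, and
Lemma~\ref{lem.swap} shows that $D-a+b = B-u$ lies in $\calF$.
\end{proof}

\section{The matroid}

\subsection{Defining matroids}

A nonempty collection $\calB$ of $k$-subsets of $E$ is the
\defn{collection of bases of a matroid} if, for all $A,B \in \calB$ and
$x \in A \setminus B$, some $y \in B \setminus A$ satisfies
$A-x+y \in \calB$.

\subsection{Matroids from closest pairs}

Our last theorem is \cite[Theorem 7.1]{GriPet21}.

\begin{theorem} \label{thm.matroid}
For $0 \leq k \leq \abs{E}$, the $k$-element members of $\calF$ are the
bases of a matroid.
\end{theorem}

\begin{proof}
Such members exist, since $E$ is finite. Let $A$ and $B$ be two of
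them, and let $x \in A \setminus B$. We find $y$ by induction on
$\abs{A \setminus B}$. The sets $A$ and $B$ are distinct and of equal
size, so they have a closest pair $(a,b)$. By Lemma~\ref{lem.swap},
both $A-a+b$ and $B' = B-b+a$ lie in $\calF$.

If $a = x$ (as is forced when $\abs{A \setminus B} = 1$), take $y = b$.
Otherwise, $x \in A \setminus B'$ and
$\abs{A \setminus B'} < \abs{A \setminus B}$. Induction then gives
$y \in B' \setminus A \subseteq B \setminus A$ with $A-x+y \in \calF$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bharga97}
M. Bhargava,
\emph{$P$-orderings and polynomial functions on arbitrary subsets of
Dedekind rings},
J. reine angew. Math. \textbf{490} (1997), 101--127.

\bibitem{BrySha99}
V. Bryant and I. Sharpe,
\emph{Gaussian, strong and transversal greedoids},
European J. Combin. \textbf{20} (1999), 259--262.

\bibitem{Grinbe24}
D. Grinberg,
\emph{The Bhargava greedoid as a Gaussian elimination greedoid},
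arXiv:2001.05535.

\bibitem{GriLib26}
D. Grinberg and B. Liber,
\emph{Positive greedoids from concave phylogenetic functions},
arXiv:2612.02365.

\bibitem{GriPet21}
D. Grinberg and F. Petrov,
\emph{A greedoid and a matroid inspired by Bhargava's $p$-orderings},
Electron. J. Combin. \textbf{28}(3) (2021), P3.6.
Results are numbered here as in arXiv:1909.01965.

\bibitem{HirMur04}
H. Hirai and K. Murota,
\emph{M-convex functions and tree metrics},
Japan J. Indust. Appl. Math. \textbf{21} (2004), 391--403.

\bibitem{IwMuZi18}
Y. Iwamasa, K. Murota and S. \v{Z}ivn\'y,
\emph{Discrete convexity in joint winner property},
arXiv:1701.07645.

\bibitem{KraMir24}
D. Krachun and R. Mirgalimova,
\emph{Strong greedoid structure of $r$-removed $P$-orderings},
Electron. J. Combin. \textbf{31}(4) (2024), P4.40.

\bibitem{Murota03}
K. Murota,
\emph{Discrete Convex Analysis},
SIAM, 2003.

\bibitem{MurShi99}
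K. Murota and A. Shioura,
\emph{M-convex function on generalized polymatroid},
Math. Oper. Res. \textbf{24} (1999), 95--105.

\bibitem{ParGol05}
F. Pardi and N. Goldman,
\emph{Species choice for comparative genomics: being greedy works},
PLoS Genetics \textbf{1} (2005), e71.

\bibitem{Steel05}
M. Steel,
\emph{Phylogenetic diversity and the greedy algorithm},
Systematic Biology \textbf{54} (2005), 527--529.

\end{thebibliography}

\end{document}
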